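\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ascr}{\mathcal A}
\newcommand{\Fscr}{\mathcal F}
\newcommand{\Gscr}{\mathcal G}
\newcommand{\Lscr}{\mathcal L}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\Xscr}{\mathcal X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
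\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\coh}{coh}

\title[Bent planes and toric NCCRs]{Bent planes and Broomhead's theorem\\ in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct toric non-commutative crepant resolutions (NCCRs) by bending the
space of characters of the torus into a staircase. The construction applies to
every lattice polytope whose vertices can be ordered so that the successive
differences satisfy a total positivity condition. All polygons qualify, so we
obtain a short proof of Broomhead's theorem without dimer models. In every higher
dimension, and for every rank of the class group, the condition defines a
non-empty open set of neighbourly polytopes. The corresponding singularities are
beyond the known criteria based on quasi-symmetry or on one-dimensional fibres.
Polytopes glued from such pieces along a tree have NCCRs as well.
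\end{abstract}
\maketitle

\section{Introduction}
This paper is about the existence of non-commutative crepant resolutions for
Gorenstein toric singularities of arbitrary dimension. We work over an
algebraically closed field $k$ of characteristic zero.

\begin{definition}[\cite{VdB2,Bocklandt}]
A \emph{non-commutative crepant resolution} (NCCR) of a normal Gorenstein domain
$R$ is an algebra $\End_R(T)$, with $T\neq0$ finitely generated and reflexive,
which has finite global dimension and is a Cohen--Macaulay $R$-module. It is
\emph{toric} if $T$ is a direct sum of modules of rank one.
\end{definition}

A lattice polytope $P$ of dimension $d-1\ge2$ determines a $d$-dimensional
Gorenstein toric ring $R_P$, whose fan is the cone over $P$. Van den Bergh
conjectures that $R_P$ always has an NCCR \cite[Conjecture 3.7]{VdB3}.

Call a sequence of at least $p$ vectors in $\RR^p$ \emph{positive} if its maximal
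minors, with the columns in their given order, are non-zero and all have the same
sign.

\begin{definition}\label{def:cheb}
We say that $P$ is a \emph{Chebyshev polytope} if its vertices can be numbered
$v_1,\dots,v_n$ so that the vectors $e_i=v_{i+1}-v_i\in\RR^{d-1}$ (with
$v_{n+1}=v_1$) satisfy one of the following conditions.
\begin{enumerate}
\item[(O)] The sequence $e_1,\dots,e_{n-1}$ is positive.
\item[(C)] $d$ is odd, and for some real numbers $\ell_i$ the sequence
$(e_1,\ell_1),\dots,(e_n,\ell_n)$ in $\RR^d$ is positive.
\end{enumerate}
\end{definition}

Our results combine to the following statement.

\begin{theorem}[\S\ref{sec:comb}]\label{th:intro}
Let $P$ be a lattice polytope of dimension at least two.
\begin{enumerate}
\item If $P$ is a Chebyshev polytope then $R_P$ has a toric NCCR.
\item Suppose that some hyperplanes, no two of which meet in the interior of $P$,
cut $P$ into Chebyshev lattice polytopes. Then $R_P$ has an NCCR.
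\end{enumerate}
\end{theorem}

The modules in (1) are explicit. They belong to the divisors $\sum c_iD_i$ for
which the vector $(c_{i+1}-c_i)_i$ is the integral part of a point in a certain
$d$-dimensional affine space; see \eqref{eq:window}.

\medskip

Every polygon satisfies (C), with $\ell_i$ the length of $e_i$. So for $d=3$ part
(1) is the theorem of Broomhead \cite{Broomhead} that three-dimensional Gorenstein
toric singularities have toric NCCRs. His proof uses the construction of
consistent dimer models \cite{Gulotta}, and other proofs are in \cite{IU,SVdB2}.
\v{S}penko and Van den Bergh \cite{SVdB1} found an easy argument, which however
gives an NCCR that need not be toric. They also showed that toric NCCRs can fail
to exist when $d=4$ \cite{SVdB}, so in higher dimension some hypothesis is needed.

\medskip

In higher dimension, write $\Spec R_P$ as the quotient of a representation $X$ by
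an abelian reductive group $G$. NCCRs are known when $X$ is quasi-symmetric
\cite{SVdB}, when $\dim G=1$ \cite{VdB2,Tomonaga,MS}, for several families related
to products of projective spaces (see \cite{HiN,HN} and the references there), and
when the nullcone $X^u$ satisfies $\dim X^u-\dim G\le1$ \cite{SVdB1}. The last
result is the case of (2) in which all pieces are simplices.

A Chebyshev polytope with $n\ge d+2$ is never quasi-symmetric, and it has
$\dim X^u-\dim G\ge\lfloor d/2\rfloor$ (Remark \ref{rem:null}). Moreover (O) and
(C) are open conditions on the vertices which do not involve the lattice. Hence
for all $n\ge d\ge3$ they hold for a positive proportion of the $n$-tuples of
lattice points in a large box (Corollary \ref{cor:density}). We do not prove the
full conjecture, not even for $d=4$.

\medskip

The idea is as follows. The characters of the torus span a $d$-dimensional plane
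in the space $\RR^n$ of invariant divisors. The lattice points at sup-distance
less than $1/4$ from this plane give a Cohen--Macaulay algebra. Those at distance
less than $1/2$ give an algebra of finite global dimension \cite{SVdB,FMS}. We
show that versions of both facts survive when the plane is bent, as long as the
signs of differences of its points behave as before. We then bend it so far that
the two sets of lattice points essentially coincide.

Bent planes are periodic instances of the unisolvent families of approximation
theory \cite{Motzkin}. The proof of finite global dimension is modelled on
cellular resolutions \cite{BS}, and \eqref{eq:window} is a cut-and-project set in
the spirit of de Bruijn \cite{dB}. The passage from (1) to (2) is the method of
\cite{SVdB1}.

\section{Notation and conventions}\label{sec:not}
Let $M$ and $N$ be dual lattices of rank $d\ge3$. We place $P$ in the hyperplane
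of $N_\RR$ on which a primitive element of $M$ equals $1$. We write
$v_1,\dots,v_n$ for the vertices of $P$, and $R=R_P$. Evaluation at the $v_i$
identifies $M$ with a subgroup of $\ZZ^n$ which contains $\one=(1,\dots,1)$.

Inequalities, signs and integral parts of vectors are taken coordinatewise. We put
$[a,b]=\{x\in\RR^n\mid a\le x\le b\}$ and $\osc(x)=\max_ix_i-\min_ix_i$.

For $c\in\ZZ^n$ let $R(c)$ be the span of the characters $\chi^m$ with $m+c\ge0$.
This is a reflexive $R$-module of rank one, whose isomorphism class depends only
on $c$ modulo $M$. One has $\Hom_R(R(a),R(b))=R(b-a)$.

A regular lattice triangulation $\Sigma$ of $P$ defines a smooth toric
Deligne--Mumford stack $\Xscr_\Sigma$, proper over $\Spec R$, with trivial
canonical bundle. An integer valued function $c$ on the vertices of $\Sigma$
defines a line bundle $\Oscr(c)$, and these line bundles generate
$D^b(\coh\Xscr_\Sigma)$. We use two standard facts. First, by
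\cite[Theorem 9.1.3]{CLS},
\begin{equation}\label{eq:coh}
H^i(\Xscr_\Sigma,\Oscr(c))=\bigoplus_{m\in M}\widetilde H^{i-1}(\Sigma_{c+m<0},k),
\end{equation}
where $\Sigma_{f<0}$ is the full subcomplex on the vertices at which $f$ is
negative. Second, Grothendieck duality (see \cite[\S4]{SVdB1}) gives
\begin{equation}\label{eq:dual}
\RHom_R(\RHom(\Fscr,\Gscr),R)\cong\RHom(\Gscr,\Fscr)
\qquad\text{for }\Fscr,\Gscr\in D^b(\coh\Xscr_\Sigma).
\end{equation}
In particular, a vector bundle without higher self-extensions has a
Cohen--Macaulay endomorphism ring. If it also generates the derived category then
it is called a \emph{tilting bundle}.

A \emph{polyhedron} is a locally finite union of closed convex polyhedra. It is
\emph{acyclic} if it is non-empty and its reduced homology with coefficients in
$k$ vanishes.

\section{Main result}\label{sec:main}
\begin{definition}\label{def:bent}
Assume that any $d$ of the $v_i$ are linearly independent. A \emph{bent plane} for
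$P$ is a polyhedron $\Psi\subset\RR^n$ with the following properties.
\begin{enumerate}
\item[(B1)] $\Psi$ is invariant under translation by $M$ and by $\RR\one$.
\item[(B2)] For every set $I$ of $d$ indices, the projection $\Psi\to\RR^I$ is a
homeomorphism.
\item[(B3)] If $x,x'\in\Psi$ differ in every coordinate then $x-x'$ has the same
signs as some element of $M_\RR$.
\end{enumerate}
For $c\in\ZZ^n$ put $\delta(c)=\min_{x\in\Psi}\osc(x-c)$. Let $\eta=1/(n+2)$. We
call $\Psi$ \emph{stepped} if every $c\in\ZZ^n$ satisfies
\[
\delta(c)\le\eta\qquad\text{or}\qquad\delta(c)\ge1-\eta.
\]
\end{definition}

The linear space $M_\RR$ is a bent plane, but as a rule it is not stepped. The
following criterion is proved in \S\ref{sec:proof}.

\begin{theorem}\label{th:main}
Let $\Psi$ be a stepped bent plane for $P$ and put
$\Lscr=\{c\in\ZZ^n\mid\delta(c)\le\eta\}$.
\begin{enumerate}
\item The set $\Lscr/M$ is finite, and the projection $\Lscr\to\ZZ^I$ is
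surjective whenever $|I|\le d$.
\item If $\Sigma$ is a regular triangulation of $P$ with vertices $v_1,\dots,v_n$
then the bundle $\Tscr=\bigoplus_{c\in\Lscr/M}\Oscr(c)$ on $\Xscr_\Sigma$ has no
higher self-extensions.
\item The algebra $\Lambda=\End_R\bigl(\bigoplus_{c\in\Lscr/M}R(c)\bigr)$ has
finite global dimension.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nccr}
In the situation of Theorem \ref{th:main}, $\Lambda$ is a toric NCCR of $R$ and
$\Tscr$ is a tilting bundle on $\Xscr_\Sigma$.
\end{corollary}
\begin{proof}
We have $\Lambda=\End(\Tscr)$, and this is Cohen--Macaulay by part (2) and
\eqref{eq:dual}. By part (3) it is an NCCR.

Let $\Fscr$ be a line bundle. By part (3) the complex $\RHom(\Tscr,\Fscr)$ is
perfect over $\Lambda$. So there is a triangle
\[
\RHom(\Tscr,\Fscr)\otimes^L_\Lambda\Tscr\longrightarrow\Fscr\longrightarrow\Fscr'
\]
in $D^b(\coh\Xscr_\Sigma)$ whose first term lies in the thick subcategory
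generated by $\Tscr$, and with $\RHom(\Tscr,\Fscr')=0$. By \eqref{eq:dual} also
$\RHom(\Fscr',\Tscr)=0$, so the triangle splits. Now $\Fscr$ is indecomposable and
$\Hom(\Tscr,\Fscr)\neq0$. Hence $\Fscr'=0$, and $\Tscr$ generates.
\end{proof}

\begin{corollary}\label{cor:glue}
Suppose that some hyperplanes, no two of which meet in the interior of $P$, cut
$P$ into lattice polytopes each of which has a stepped bent plane. Then $R$ has an
NCCR.
\end{corollary}
\begin{proof}
We may assume that each hyperplane $H_j=\{u_j=0\}$, $u_j\in M$, meets the interior
of $P$. Each wall $P\cap H_j$ lies in a closed half space of every other $H_{j'}$.
So it is a facet of exactly two pieces, and the adjacency graph of the pieces is a
tree. The walls are simplices, since the pieces are simplicial.

The subdivision defines a toric variety $Y$, covered by the $\Spec R_Q$ for the
pieces $Q$. The convex function $\sum_j\max(u_j,0)$ gives an ample, globally
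generated line bundle $\Ascr$ on $Y$. If two of the hyperplanes cut a face of $P$
through a common relative interior point then they agree on that face, for
otherwise one wall would meet both sides of the other. It follows that the fibres
of $Y\to\Spec R$ have dimension at most one. Choose a regular triangulation
$\Sigma$ which refines the subdivision and has the same vertices. Let
$g:\Xscr_\Sigma\to Y$ be the induced map.

Let $\Lscr_Q$ be the set attached to a piece $Q$ by Theorem \ref{th:main}. By part
(1) of that theorem we can extend any element of $\Lscr_Q$, one wall at a time, to
a function $c$ on all vertices whose restriction to every piece $Q'$ lies in
$\Lscr_{Q'}$. Doing this for all $Q$ and all classes in $\Lscr_Q/M$ gives line
bundles $L_1,\dots,L_p$ on $\Xscr_\Sigma$. By Corollary \ref{cor:nccr} their sum
is a tilting bundle over each $\Spec R_Q$. In particular
$Rg_*(L_u^{-1}\otimes L_{u'})$ is a coherent sheaf for all $u,u'$.

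From here on we follow \cite[\S5]{SVdB1}. For $l\gg0$ put
\[
\Fscr_{2u}=L_u\otimes g^*\Ascr^{2ul},\qquad
\Fscr_{2u+1}=L_u\otimes g^*\Ascr^{(2u+1)l}\qquad(1\le u\le p).
\]
The $\Fscr_{2u}$ generate locally over $Y$, and $\Oscr_Y\oplus\Ascr^l$ generates
the derived category of $Y$ \cite[Lemma 3.2.2]{VdB1}. So the $\Fscr_i$ generate.
We have $\Ext^{\ge2}(\Fscr_i,\Fscr_j)=0$ by the bound on the fibres,
$\Ext^1(\Fscr_i,\Fscr_i)=0$ by \eqref{eq:coh}, and $\Ext^1(\Fscr_i,\Fscr_j)=0$ for
$i<j$ by Serre vanishing. Successive semi-universal extensions turn such a
sequence into a tilting bundle $\Tscr$; see \cite[Lemma 3.1]{HP} and
\cite[\S5]{SVdB1}.

The algebra $\End(\Tscr)$ has finite global dimension because $\Xscr_\Sigma$ is
smooth. It is Cohen--Macaulay by \eqref{eq:dual}, hence reflexive. The map
$\Xscr_\Sigma\to\Spec R$ is an isomorphism over the points of codimension at most
one, so $\End(\Tscr)=\End_R(\Gamma(\Tscr)^{\vee\vee})$.
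\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
We fix a stepped bent plane $\Psi$. As $\Psi$ is invariant under $\RR\one$,
\begin{equation}\label{eq:near}
\text{for each $c\in\Lscr$ there is $x\in\Psi$ with $\|x-c\|_\infty\le\eta/2$.}
\end{equation}
The first lemma is our substitute for convexity.

\begin{lemma}\label{lem:box}
Let $Z\subset\Psi$ be defined by finitely many conditions of the form $x_i=t$,
$x_i\ge t$ or $x_i\le t$. Then $Z$ is empty or acyclic.
\end{lemma}
\begin{proof}
We use induction on the number of inequalities. If there are none then by (B2) the
set $Z$ is empty or homeomorphic to some $\RR^j$ with $j\ge0$.

Otherwise drop one inequality, say $x_i\ge t$, and call the resulting set $Z'$.
Put $Z^-=Z'\cap\{x_i\le t\}$ and $Z^0=Z'\cap\{x_i=t\}$, so that $Z'=Z\cup Z^-$ and
$Z^0=Z\cap Z^-$. By induction each of $Z'$ and $Z^0$ is empty or acyclic. If $Z^0$
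is non-empty then the Mayer--Vietoris sequence shows that $Z$ is acyclic. If $Z^0$
is empty then $Z$ is open and closed in $Z'$, so it is empty or equal to $Z'$.
\end{proof}

Let $K$ be the simplicial complex with vertex set $\Lscr$ whose simplices are the
chains $c^0<c^1<\dots<c^j$, for the coordinatewise partial order, with
$c^j\le c^0+\one$. It is locally finite and has dimension at most $n$. For
$a,b\in\ZZ^n$ we write $K[a,b]$ for the full subcomplex on $\Lscr\cap[a,b]$, and
we put
\[
\Psi[a,b]=\Psi\cap[a-\eta\one,\,b+\eta\one].
\]

\begin{lemma}\label{lem:round}
There is a continuous map $\rho:\Psi\to K$ such that $\rho(x)$ lies in a simplex
whose vertices have the form $\lfloor x+s\one\rfloor$ with $\eta<s<1-\eta$. In
particular $\rho(\Psi[a,b])\subset K[a,b]$ for all $a,b\in\ZZ^n$.
\end{lemma}
\begin{proof}
For $c\in\ZZ^n$ let $w_c(x)$ be the length of the interval
\[
J_c(x)=\{s\in[0,1)\mid\lfloor x+s\one\rfloor=c\}.
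\]
This is a continuous function of $x$, and $\sum_cw_c(x)=1$. The $c$ with
$w_c(x)>0$ form a chain between $\lfloor x\rfloor$ and $\lfloor x\rfloor+\one$.
There are at most $n+1$ of them, so at least one has $w_c(x)>\eta$.

Let $x\in\Psi$ and $w_c(x)>\eta$. Since $x-c+s\one\in[0,1)^n$ for all
$s\in J_c(x)$, we have $\osc(x-c)\le1-w_c(x)<1-\eta$. As $\Psi$ is stepped,
$c\in\Lscr$. Moreover $J_c(x)$ meets $(\eta,1-\eta)$. So we may let $\rho(x)$ be
the point of $K$ with barycentric coordinates proportional to
$\max(w_c(x)-\eta,0)$.

Finally, if $x\in\Psi[a,b]$ and $\eta<s<1-\eta$ then
$a\le\lfloor x+s\one\rfloor\le b$.
\end{proof}

By an \emph{$\Lscr$-module} we mean a contravariant functor from the poset $\Lscr$
to vector spaces. For $b\in\ZZ^n$ let $P_b$ be the $\Lscr$-module with $P_b(a)=k$
if $a\le b$ and $P_b(a)=0$ otherwise, the maps between non-zero terms being
identities. If $b\in\Lscr$ then $P_b$ is projective.

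\begin{lemma}\label{lem:pd}
For every $b\in\ZZ^n$ the module $P_b$ has projective dimension at most $n$.
\end{lemma}
\begin{proof}
Define three complexes of $\Lscr$-modules. Let $C'(a)$ be the singular chain
complex of $\Psi[a,b]$, let $C''(a)$ be that of $K[a,b]$, and let $C(a)$ be the
simplicial chain complex of $K[a,b]$. The transition maps are induced by
inclusions. These spaces are empty unless $a\le b$, so each of the three complexes
has an augmentation to $P_b$.

The term $C_j$ is the direct sum of the modules $P_{c^0}$, taken over the
simplices $c^0<\dots<c^j$ of $K$ with $c^j\le b$. So $C$ is a complex of
projectives in homological degrees $0,\dots,n$. Since the vertices of each simplex
are ordered, there is a natural quasi-isomorphism $C\to C''$.

If $a\in\Lscr$ and $a\le b$ then $\Psi[a,b]$ is non-empty by \eqref{eq:near},
hence acyclic by Lemma \ref{lem:box}. Thus the augmentation $C'\to P_b$ is a
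quasi-isomorphism. By Lemma \ref{lem:round} it factors as
\[
C'\xrightarrow{\ \rho_*\ }C''\longrightarrow P_b.
\]
Therefore $P_b$ is a direct summand of $C$ in the derived category, and
$\Ext^i(P_b,-)=0$ for $i>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) The set $\Lscr$ is invariant under $M$. For $|I|=d$ the image of $M$ in
$\ZZ^I$ has finite index, so $\Psi/M$ is compact by (B1) and (B2). Hence $\Lscr/M$
is finite by \eqref{eq:near}. If $|I|\le d$ and $c\in\ZZ^I$ then (B2) provides
$x\in\Psi$ which projects to $c$. Every vertex of the simplex in Lemma
\ref{lem:round} then projects to $c$ as well.

(2) By \eqref{eq:coh} and the invariance of $\Lscr$ it is enough to show that
$\Sigma_{b-a<0}$ is empty or contractible for all $a,b\in\Lscr$. Choose $x$ near
$a$ and $x'$ near $b$ as in \eqref{eq:near}. The coordinates of
$b-a+\frac12\one$ have absolute value at least $\frac12$, and they differ from
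those of $(x'+\frac12\one)-x$ by at most $\eta<\frac12$. So these two vectors have
the same signs. By (B1) and (B3) these are also the signs of some $z\in M_\RR$.
Hence $\Sigma_{b-a<0}=\Sigma_{z<0}$, which is a deformation retract of the convex
set $P\cap\{z<0\}$.

(3) The space $\Hom_R(R(a),R(b))$ has a basis consisting of the $\chi^m$ with
$a\le b+m$. So $M$-graded right $\Lambda$-modules are the same as $\Lscr$-modules.
For $c\in\Lscr$ let $S_c$ be the one-dimensional $\Lscr$-module supported at $c$,
and let $\one_I$ denote the indicator vector of $I$. The Koszul complex
\[
0\to P_{c-\one}\to\dots\to\bigoplus_{|I|=2}P_{c-\one_I}\to
\bigoplus_{|I|=1}P_{c-\one_I}\to P_c\to S_c\to0
\]
is exact. Indeed, its value at $a\le c$, $a\neq c$, is the augmented chain complex
of the simplex on $\{i\mid a_i<c_i\}$. By Lemma \ref{lem:pd} each $S_c$ has finite
projective dimension.

Give the basis element $\chi^m$ above the degree $\sum_i(b+m-a)_i$. This makes
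$\Lambda$ an $\NN$-graded noetherian algebra whose degree zero part
$\Lambda_0=\bigoplus_{c\in\Lscr/M}S_c$ is semisimple. The global dimension of such
an algebra is the projective dimension of $\Lambda_0$, so it is finite.
\end{proof}

\section{Combinatorial construction of bent planes}\label{sec:comb}
We say that a vector $y$ \emph{alternates} on the indices $i_0<\dots<i_p$ if
$(-1)^qy_{i_q}\ge0$ for all $q$, or $(-1)^qy_{i_q}\le0$ for all $q$. Let
$u_1,\dots,u_m\in\RR^p$ be a positive sequence. Let $U\subset\RR^m$ be the space
of vectors $(\xi(u_i))_i$, where $\xi$ runs through the linear forms. By Cramer's
rule, the relation between any $p+1$ of the $u_i$ has non-zero coefficients of
alternating sign. This has two classical consequences \cite{GK}.
\begin{enumerate}
\item[(T1)] If $y\in U$ alternates on $p+1$ indices then $y=0$.
\item[(T2)] Every element of $\{+,-\}^m$ with at most $p-1$ changes of sign is the
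sign vector of an element of $U$.
\end{enumerate}
For (T1), the relation forces $y$ to vanish on these indices. For (T2), by
Gordan's theorem the only obstruction is a minimal relation whose signs agree with
the given ones on its support.

From now on $P$ is a Chebyshev polytope, numbered as in Definition
\ref{def:cheb}.

\begin{lemma}\label{lem:vertices}
The sequence $v_1,\dots,v_n$ in $N_\RR$ is positive.
\end{lemma}
\begin{proof}
Let $i_1<\dots<i_d$. Up to a fixed sign, $\det(v_{i_1},\dots,v_{i_d})$ is the
determinant $\Delta$ of the $d-1$ vectors
$v_{i_{q+1}}-v_{i_q}=\sum_{i_q\le j<i_{q+1}}e_j$. In case (O) we expand $\Delta$
by multilinearity.

In case (C) the indices $i_q$ divide $\ZZ/n$ into $d$ arcs. Sum the $(e_j,\ell_j)$
over each arc and take the determinant of the $d$ sums. Since $\sum_je_j=0$, it
equals $(\sum_j\ell_j)\Delta$. On the other hand it expands into minors of one
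fixed sign, because a cyclic permutation of an odd number of columns is even.
\end{proof}

For $x\in\RR^n$ put $\nabla x=(x_{i+1}-x_i)_{1\le i\le n}$, where $x_{n+1}=x_1$.
Define a $d$-dimensional subspace $E\subset\RR^n$ by
\[
E=\nabla M_\RR\oplus\RR(0,\dots,0,1)\ \text{ in case (O)},\qquad
E=\nabla M_\RR\oplus\RR(\ell_1,\dots,\ell_n)\ \text{ in case (C)}.
\]
In both cases $E=\nabla M_\RR\oplus\RR h$ for a non-zero vector $h\ge0$. In case
(C) this follows from (T2), since the coordinates of an element of $\nabla M_\RR$
add up to zero. The next lemma is a discrete form of Rolle's theorem.

\begin{lemma}\label{lem:rolle}
Let $f\in\RR^n$, and suppose that $\nabla f$ has the same signs, zeros included,
as some $y\in E$. If $f$ alternates on $d+1$ indices then $f=0$.
\end{lemma}
\begin{proof}
We may assume that $(-1)^qf_{i_q}\ge0$ for $i_0<\dots<i_d$. For $1\le q\le d$ we
have $(-1)^q(f_{i_q}-f_{i_{q-1}})\ge0$. So there is $j_q$ with
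$i_{q-1}\le j_q<i_q$ and $(-1)^qy_{j_q}\ge0$.

In case (O), (T1) now gives $y_1=\dots=y_{n-1}=0$. In case (C), $d$ is odd, so
$f_{i_0}-f_{i_d}\ge0$. Hence $y_j\ge0$ for some $j$ with $j<i_0$ or $j\ge i_d$.
Since $y_{j_1}\le0$ and $y_{j_d}\le0$, the vector $y$ alternates on $d+1$ indices,
and (T1) gives $y=0$. In both cases $f$ is constant. As it alternates, it is zero.
\end{proof}

We call $\theta\in\RR^n$ \emph{generic} if, for each $c\in\ZZ^n$, the affine space
$\theta+E$ either misses the cube $\nabla c+[0,1]^n$ or meets its interior. This
holds unless the image of $\theta$ in $\RR^n/E$ lies on the boundary of one of
countably many full-dimensional polytopes. So generic $\theta$ exist.

\begin{proposition}\label{prop:stepped}
Let $\theta$ be generic. Then $P$ has a stepped bent plane for which
\begin{equation}\label{eq:window}
\Lscr=\{c\in\ZZ^n\mid\nabla c=\lfloor\theta+y\rfloor\text{ for some }y\in E\}.
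\end{equation}
\end{proposition}
\begin{proof}
The map $\RR^n/M_\RR\to\RR^n/E$ induced by $\nabla$ is injective. So only finitely
many $c\in\ZZ^n$ modulo $M$ have their cube within distance $1$ of $\theta+E$. By
genericity there is therefore an $\epsilon$, with $0<2n\epsilon\le\eta$, such that
for all $c\in\ZZ^n$
\begin{equation}\label{eq:eps}
\theta+E\text{ meets }\nabla c+[-\epsilon,1]^n
\quad\Longrightarrow\quad
\theta+E\text{ meets }\nabla c+[0,1-\epsilon]^n.
\end{equation}
Let $\phi:\RR\to\RR$ be the piecewise linear function whose graph has its corners
at the points $(j,j)$ and $(j+1-\epsilon,j+\epsilon)$, $j\in\ZZ$. It is an
increasing homeomorphism with $\phi(t+1)=\phi(t)+1$. We apply it to vectors
coordinatewise, and we define the polyhedron
\[
\Psi=\{x\in\RR^n\mid\nabla x=\phi(t)\text{ for some }t\in\theta+E\}.
\]

\emph{$\Psi$ is a bent plane.} Property (B1) holds because
$\nabla M\subset E\cap\ZZ^n$ and $\nabla\one=0$. Let $x,x'\in\Psi$, with
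$\nabla x=\phi(t)$ and $\nabla x'=\phi(t')$. Then $\nabla(x-x')$ has the same
signs as $t-t'\in E$. By Lemma \ref{lem:rolle},
\begin{equation}\label{eq:alt}
\text{if $x\ne x'$ then $x-x'$ does not alternate on $d+1$ indices.}
\end{equation}
Together with Lemma \ref{lem:vertices} and (T2) this gives (B3).

For $z\in M_\RR$, the sum of the coordinates of $\phi(\theta+\nabla z+\mu h)$ is
an increasing homeomorphism of $\RR$ as a function of $\mu$. Its zero $\mu(z)$
depends continuously on $z$. Let $\psi(z)$ be the point with first coordinate
$z_1$ and with $\nabla\psi(z)=\phi(\theta+\nabla z+\mu(z)h)$. Then
$\psi:M_\RR\to\Psi$ is a homeomorphism which commutes with translation by $M$. In
particular $\psi(z)-z$ is bounded.

Let $|I|=d$. The composite $M_\RR\to\Psi\to\RR^I$ is at bounded distance from a
linear isomorphism, so it is proper. It is injective: this is clear if $n=d$, and
otherwise it follows from \eqref{eq:alt}, since a vector with $d$ zeros alternates
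on $d+1$ indices. By invariance of domain it is open, so it is a homeomorphism.
This proves (B2).

\emph{$\Psi$ is stepped.} Let $c\in\ZZ^n$ and $\kappa=\nabla c$. We show that the
following are equivalent:
\begin{enumerate}
\item[(a)] $\delta(c)<1-\eta$;
\item[(b)] $\theta+E$ meets $\kappa+[0,1-\epsilon]^n$;
\item[(c)] $\delta(c)\le\eta$.
\end{enumerate}
Assume (a), and choose $x\in\Psi$ with $\osc(x-c)<1-\eta$. Write
$\nabla x=\phi(t)$. Then $|\phi(t_i)-\kappa_i|<1-\eta$, so
\[
\phi(\kappa_i-\epsilon)=\kappa_i-1+\epsilon<\phi(t_i)<\kappa_i+1=\phi(\kappa_i+1).
\]
Thus $t\in\kappa+[-\epsilon,1]^n$, and \eqref{eq:eps} gives (b).

Assume (b), and let $t$ lie in the intersection. Then
$\phi(t)\in\kappa+[0,\epsilon]^n$, so the sum $\sigma$ of the coordinates of
$\phi(t)$ lies in $[0,n\epsilon]$. Choose $\mu\ge0$ such that the coordinates of
$\phi(t-\mu h)$ add up to zero. In passing from $\phi(t)$ to $\phi(t-\mu h)$ no
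coordinate increases, and the total decrease is $\sigma$. Hence
$\|\phi(t-\mu h)-\kappa\|_1\le2n\epsilon\le\eta$. Any $x$ with
$\nabla x=\phi(t-\mu h)$ lies in $\Psi$ and satisfies
$\osc(x-c)\le\|\nabla(x-c)\|_1\le\eta$. This is (c), and clearly (c) implies (a).

So $\Psi$ is stepped. By \eqref{eq:eps}, condition (b) holds if and only if
$\theta+E$ meets $\kappa+[0,1)^n$. This proves \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro}]
Combine Proposition \ref{prop:stepped} with Corollary \ref{cor:nccr} for part (1),
and with Corollary \ref{cor:glue} for part (2).
\end{proof}

\begin{corollary}[Broomhead]
If $P$ is a lattice polygon then $R_P$ has a toric NCCR.
\end{corollary}
\begin{proof}
Number the vertices counterclockwise and let $\ell_i$ be the Euclidean length of
$e_i$. The points $e_i/\ell_i$ are distinct and lie counterclockwise on the unit
circle. So any three of them, in order, span a positively oriented triangle. This
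is condition (C).
\end{proof}

\begin{corollary}\label{cor:density}
Fix $n\ge d\ge3$. As $B\to\infty$, a positive proportion of the $n$-tuples of
lattice points in $[-B,B]^{d-1}$ are the vertices of a polytope $P$, of the
combinatorial type of a cyclic polytope, such that $R_P$ has a toric NCCR.
\end{corollary}
\begin{proof}
For $n$-tuples of real points, condition (O) is open and invariant under scaling.
It is non-empty, since one may take $e_i=(1,i,\dots,i^{d-2})$. By the proof of
Lemma \ref{lem:vertices}, such a tuple is the vertex set of a polytope of cyclic
type.
\end{proof}

\begin{remark}\label{rem:null}
Let $\beta_1,\dots,\beta_n$ be the weights of $X$, that is, the images of the
standard basis in the character group $\ZZ^n/M$ of $G$. Assume $n\ge d+2$, so that
$\dim G=n-d\ge2$. By Lemma \ref{lem:vertices} and Gale duality, any $n-d$ of the
weights are linearly independent. So no line contains two of them, and $X$ is not
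quasi-symmetric.

Take a relation between $d+1$ of the $v_i$ with $\lceil(d+1)/2\rceil$ positive
coefficients. Perturb it to a rational relation in which the remaining $n-d-1$
coefficients are positive as well. This gives $n-\lfloor(d+1)/2\rfloor$ weights in
an open half space. Hence $\dim X^u-\dim G\ge\lfloor d/2\rfloor$.
\end{remark}

\begin{example}
Let $d=2p+1$ and $\gamma(t)=(\cos t,\sin t,\dots,\cos pt,\sin pt)$. Choose any
$0\le t_1<\dots<t_n<2\pi$ with $n\ge d$, and put $t_{n+1}=t_1+2\pi$. The points
$\gamma(t_i)$ satisfy (C) with $\ell_i=t_{i+1}-t_i$. Indeed, $(e_i,\ell_i)$ is the
integral of $(\gamma'(t),1)$ over the $i$-th arc. The determinant of $d$ such
vectors at distinct points of the circle never vanishes, because a non-zero
trigonometric polynomial of degree at most $p$ has at most $2p$ zeros. So for $B$
large, rounding the points $B\gamma(t_i)$ to lattice points gives a Chebyshev
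polytope.
\end{example}

\begin{example}
In case (O) everything can be read off from the weights. Let $G$ be a torus and
put $s_i=\beta_1+\dots+\beta_i$. Summation by parts shows that
$s_1,\dots,s_{n-1}$ is Gale dual to $e_1,\dots,e_{n-1}$. So (O) says that the
sequence $\bigl((-1)^is_i\bigr)_{i<n}$ is positive. Since
$\sum_ic_i\beta_i=-\sum_{i<n}(\nabla c)_is_i$, formula \eqref{eq:window}
identifies $\Lscr/M$ with the set of characters in a generic translate of the
zonotope
\[
[0,1]s_1+\dots+[0,1]s_{n-1}.
\]
For instance, let $G=\mathbb G_m^2$ act with weights
\[
(1,0),\ (-2,-1),\ (2,3),\ (-2,-5),\ (2,7),\ (-2,-9),\ (1,5).
\]
Then $s_i=(-1)^{i-1}(1,i-1)$ for $i\le6$, so (O) holds. The zonotope has area
$\sum_{1\le i<j\le6}(j-i)=35$. So this five-dimensional singularity has a toric
NCCR with $35$ summands.
\end{example}

\begin{remark}
It matters that positivity is imposed on the differences $e_i$. Consider the
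weights $(3,0),(-1,0),(1,1),(-3,-3),(0,3),(0,-1)$. By Gale duality the ordered
maximal minors of the corresponding $v_i$ are all of one sign or zero. But this is
the example of \cite{SVdB,SVdB1} which has no toric NCCR. Its polytope is
combinatorially a triangular prism, which two planes cut into three tetrahedra. So
it falls under Theorem \ref{th:intro}(2), and the NCCR in that statement cannot in
general be chosen toric.
\end{remark}

\end{document}
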